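\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ASQ}[1]{\ensuremath{\mathrm{ASQ}_{<#1}}}
\newcommand{\SQ}[1]{\ensuremath{\mathrm{SQ}_{<#1}}}

\begin{document}
\title{Square renormings of Banach spaces}
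\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every Banach space containing $c_0$ has an equivalent
  norm in which each finite dimensional subspace $F$ admits a vector
  $v$ with $\|x+tv\|=\max(\|x\|,|t|)$ for all $x\in F$ and $t\in\R$.
  For the same norm all duals of even order are almost square.

  The corresponding square renorming theorem for spaces containing
  $c_0(\kappa)$ is proved for all strong limit cardinals $\kappa$,
  and for every $\kappa$ if the space is a dual. For $\kappa=\omega_1$
  we show that it cannot be proved in ZFC. These results answer
  questions of Avil\'es, Ciaci, Langemets, Lissitsin, and Rueda Zoca.
\end{abstract}

\maketitle

\section{Introduction}
We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere
of a Banach space $X$. The letter $\kappa$ always denotes an infinite
cardinal.

\begin{defn}
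  A Banach space $X$ is called
  \begin{enumerate}
  \item \ASQ{\kappa} if, whenever $A\subset S_X$ has cardinality less
    than $\kappa$ and $\varepsilon>0$, some $y\in S_X$ satisfies
    $\|x\pm y\|\le 1+\varepsilon$ for all $x\in A$.
  \item \SQ{\kappa} if the same holds with $\varepsilon=0$.
  \end{enumerate}
  For $\kappa=\aleph_0$, that is, for finite sets $A$, we call $X$
  \emph{almost square} (ASQ) and \emph{square} (SQ), respectively.
\end{defn}

ASQ spaces were introduced by Abrahamsen, Langemets, and Lima
\cite{ALL}, and the other notions by Avil\'es, Ciaci, Langemets,
Lissitsin, and Rueda Zoca \cite{ACLLR}. Being SQ is strictly stronger
than being ASQ. Indeed, $c_0$ is ASQ, but if no coordinate of
$x\in S_{c_0}$ vanishes, then $\|x\pm y\|\le1$ forces $\|y\|<1$.

Theorem~2.9 of \cite{ALL} states that a separable space has an
equivalent ASQ norm exactly when it contains $c_0$. This has since been
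extended in several directions.

\begin{thm}\label{thm:known}
  Let $X$ be a Banach space containing $c_0$.
  \begin{enumerate}
  \item $X$ has an equivalent ASQ norm
    (Becerra Guerrero, L\'opez-P\'erez, and Rueda Zoca \cite{BLR}).
  \item If $X$ is separable, then it has an equivalent norm whose
    bidual is ASQ (Abrahamsen, H\'ajek, and Troyanski \cite{AHT}).
  \item If $X$ is a dual space, then it has an equivalent SQ norm
    \cite{ACLLR}.
  \end{enumerate}
\end{thm}

There are also versions of (i) for dual norms \cite{AHT}, in terms of
the fourth dual \cite{AMR}, and for a parametric form of almost
squareness \cite{ACLLR}.

An \SQ{\kappa} space contains $c_0(\kappa)$, and the converse problem
is posed in \cite[Section~3]{ACLLR}.

\begin{quest}\label{q:main}
  Does every Banach space containing $c_0(\kappa)$ have an equivalent
  \SQ{\kappa} norm?
\end{quest}

A positive answer is given there when $\kappa$ is regular and
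uncountable and the space has density $\kappa$. Two cases are singled
out as unknown: the space $c_0$ itself, and $\ell_\infty(\kappa)$ for
uncountable $\kappa$ (the latter is covered in \cite{ACLLR} when
$\kappa$ is measurable). We will settle both.

The paper is arranged as follows. In Section~\ref{sec:flat} we reduce
Question~\ref{q:main} to the construction of a suitable seminorm on
$\ell_\infty(\kappa)$.

Section~\ref{sec:c0} contains our main result,
Theorem~\ref{thm:main}: every Banach space containing $c_0$ has an
equivalent SQ norm all of whose duals of even order are ASQ. Thus
Question~\ref{q:main} has a positive answer for $\kappa=\aleph_0$, and
the three conclusions of Theorem~\ref{thm:known} hold for a single
norm, with no assumption of separability or duality. The key step is
Proposition~\ref{prop:flat}.

In Section~\ref{sec:uncountable} we answer Question~\ref{q:main}
positively for every strong limit cardinal, and for every $\kappa$ when
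the space contains $\ell_\infty(\kappa)$ (Theorem~\ref{thm:sq-kappa}).
Under the generalized continuum hypothesis an \ASQ{\kappa} norm always
exists (Corollary~\ref{cor:gch}).

In Section~\ref{sec:counter} we show that, consistently, some space
containing $c_0(\omega_1)$ does not even have an equivalent
\ASQ{\omega_1} norm (Theorem~\ref{thm:counter}). It follows that,
granted the consistency of the axiom of determinacy,
Question~\ref{q:main} for $\kappa=\omega_1$ is independent of ZFC
(Corollary~\ref{cor:indep}).

All spaces are real, ``contains'' means ``contains an isomorphic copy
of'', $\N=\{1,2,\ldots\}$, and $[m]=\{1,\ldots,m\}$. For background on
Banach spaces we refer to \cite{AK}.

\section{Flat seminorms}
\label{sec:flat}
Let us call a linear space \emph{$\kappa$-small} if it is the linear
span of fewer than $\kappa$ vectors. When $\kappa=\aleph_0$ is used as
an index set we identify it with $\N$.

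\begin{defn}
  Let $E$ be a closed subspace of $\ell_\infty(\kappa)$ and let
  $\varepsilon\ge0$. A seminorm $p$ on $\ell_\infty(\kappa)$ is
  \emph{$\varepsilon$-flat over $E$} if $p\le3\|\cdot\|_\infty$ and for
  every $\kappa$-small subspace $Z$ of $\ell_\infty(\kappa)$ there is
  $y\in B_E$ such that $p(y)=1$ and
  \[
    p(y+z)\le1+\varepsilon
    \qquad\text{for all $z\in Z$ with $\|z\|_\infty\le\tfrac14$.}
  \]
\end{defn}

Suppose that $X$ has a subspace $Y$ isomorphic to $c_0(\kappa,E)$, the
$c_0$-sum of $\kappa$ copies of $E$. Applying the Hahn--Banach theorem
in each coordinate, we get an operator
$T\colon X\to\ell_\infty(\kappa\times\kappa)$ and $c>0$ with
\begin{equation}\label{eq:T}
  \|T\|\le1,\qquad T(Y)=c_0(\kappa,E),\qquad
  \|Ty\|_\infty\ge c\|y\|\quad(y\in Y).
\end{equation}
Write $Tx=(T_\alpha x)_{\alpha\in\kappa}$ with
$T_\alpha x\in\ell_\infty(\kappa)$. Given seminorms
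$p_\alpha\le3\|\cdot\|_\infty$ on $\ell_\infty(\kappa)$, put
\begin{equation}\label{eq:norm}
  \|x\|_0=\max\Bigl\{5\dist(x,Y),\ \tfrac12\|Tx\|_\infty,\
  \sup_{\alpha\in\kappa}p_\alpha(T_\alpha x)\Bigr\}.
\end{equation}
The idea of combining the quotient norm with a Hahn--Banach extension
is taken from \cite[Section~3]{ACLLR}. For $y\in Y$ we have
$\|x\|\le\|x-y\|+c^{-1}(\|Tx\|_\infty+\|x-y\|)$, and therefore
\begin{equation}\label{eq:equiv}
  \frac{5c}{c+11}\|x\|\le\|x\|_0\le5\|x\|.
\end{equation}

\begin{lem}\label{lem:glue}
  Let $G\subset\kappa$ have cardinality $\kappa$, and suppose that
  $p_\alpha$ is $\varepsilon$-flat over $E$ for each $\alpha\in G$.
  Then for every $\kappa$-small subspace $F$ of $X$ there is $v\in Y$
  such that $\|v\|_0=1$, $T_\beta v=0$ for $\beta\notin G$, and
  \[
    \|x\pm v\|_0\le1+\varepsilon
    \qquad\text{for all $x\in F$ with $\|x\|_0\le1$.}
  \]
\end{lem}

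\begin{proof}
  Let $B=\{x\in F:\|x\|_0\le1\}$, and let $Y_0$ be the dense subspace
  of $Y$ consisting of those $y$ with $T_\alpha y=0$ for all but
  finitely many $\alpha$. Each point of $B$ is at distance at most
  $\frac15$ from $Y$. If $F_0\subset F$ is finite dimensional, the
  compact set $B\cap F_0$ is thus covered by finitely many open
  $\|\cdot\|$-balls of radius $\frac14$ with centres in $Y_0$. Hence,
  for all but finitely many $\alpha$, we have
  $\|T_\alpha x\|_\infty\le\frac14$ for every $x\in B\cap F_0$.

  Now $F$ is a union of fewer than $\kappa$ finite dimensional
  subspaces, and a union of fewer than $\kappa$ finite sets cannot
  cover $G$. So there is $\alpha\in G$ with
  $\|T_\alpha x\|_\infty\le\frac14$ for every $x\in B$. Apply the
  flatness of $p_\alpha$ to $Z=T_\alpha(F)$ to obtain $y\in B_E$, and
  let $v\in Y$ be given by $T_\alpha v=y$ and $T_\beta v=0$ for
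  $\beta\ne\alpha$. Then $\|v\|_0=1$.

  Let $x\in B$. Passing from $x$ to $x\pm v$ changes neither the
  distance to $Y$ nor the blocks with index $\beta\ne\alpha$, while
  \[
    \tfrac12\|T_\alpha x\pm y\|_\infty\le\tfrac58
    \qquad\text{and}\qquad
    p_\alpha(T_\alpha x\pm y)=p_\alpha(y\pm T_\alpha x)\le1+\varepsilon.
    \qedhere
  \]
\end{proof}

\begin{cor}\label{cor:glue}
  Suppose that $X$ contains $c_0(\kappa,E)$.
  \begin{enumerate}
  \item If there is a $0$-flat seminorm over $E$, then $X$ has an
    equivalent \SQ{\kappa} norm.
  \item If there is an $\varepsilon$-flat seminorm over $E$ for each
    $\varepsilon>0$, then $X$ has an equivalent \ASQ{\kappa} norm.
  \end{enumerate}
\end{cor}

\begin{proof}
  For (i) use the same seminorm in every block of \eqref{eq:norm}. For
  (ii) split $\kappa$ into sets $G_1,G_2,\ldots$ of cardinality
  $\kappa$ and let $p_\alpha$ be $\frac1n$-flat for $\alpha\in G_n$.
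\end{proof}

The following seminorm will be used twice. Functionals of this type
appear in the construction in \cite[Section~3]{AHT}.

\begin{exmp}\label{ex:osc}
  For $x\in\ell_\infty(\kappa)$ let
  $\osc(x)=\frac12\sup_{a,b\in\kappa}|x(a)-x(b)|$. If $a\ne b$ and
  $\|z\|_\infty\le\frac14$, then $\osc(e_a-e_b)=1$ and
  \[
    \osc(e_a-e_b+z)\le1+\tfrac12|z(a)-z(b)|,
  \]
  because a pair of coordinates other than $\{a,b\}$ contributes at
  most $\frac34$.
\end{exmp}

\section{Spaces containing $c_0$}
\label{sec:c0}
Our aim in this section is to construct a $0$-flat seminorm on
$\ell_\infty$ over $c_0$ and to deduce the main theorem. We first need
large biorthogonal systems which are uniformly small on a given finite
dimensional subspace.

Let $S$ be a non-empty finite set, let $m\in\N$, and identify
$\Omega=\{-1,1\}^{[m]\times S}$ with a finite subset of $\N$. For
$u\in[m]\times S$ define $r_u\in c_0$, supported on $\Omega$, and
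$r_u^*\in\ell_\infty^*$ by
\[
  r_u(\theta)=\theta(u)\quad(\theta\in\Omega),\qquad
  r_u^*(x)=\frac1{|\Omega|}\sum_{\theta\in\Omega}\theta(u)x(\theta).
\]
We call this the \emph{Rademacher system} indexed by $[m]\times S$ and
carried by $\Omega$. It is biorthogonal, $\|r_u\|_\infty=\|r_u^*\|=1$,
and $\sum_u r_u^*(x)^2\le\|x\|_\infty^2$ by Bessel's inequality. The
point of the next lemma is that its estimate does not depend on $S$.

\begin{lem}\label{lem:rad}
  If $Z$ is a subspace of $\ell_\infty$ with $\dim Z\le k$, then there
  is $j\in[m]$ such that $\|r^*_{(j,s)}|_Z\|\le k/\sqrt m$ for all
  $s\in S$.
\end{lem}

\begin{proof}
  Let $(z_i)$ be an Auerbach basis of $Z$. For every functional $f$ we
  have $\|f|_Z\|^2\le(\sum_i|f(z_i)|)^2\le k\sum_i f(z_i)^2$. Hence
  \[
    \sum_{j=1}^m\sum_{s\in S}\|r^*_{(j,s)}|_Z\|^2
    \le k\sum_i\|z_i\|_\infty^2\le k^2,
  \]
  and one of the $m$ inner sums is at most $k^2/m$.
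\end{proof}

\begin{prop}\label{prop:flat}
  There is a seminorm on $\ell_\infty$ which is $0$-flat over $c_0$.
\end{prop}

The seminorm will be a supremum of functionals. Given $Z$, we make one
of them vanish on $Z$ by infinitely many successive corrections, and
we record the corrections in a vector $y\in c_0$. A functional which
deviates from the record loses a definite amount at $y$, and
Lemma~\ref{lem:rad} ensures that it cannot make up for the loss on $Z$.

\begin{proof}
  For $n\ge0$ put $a_n=2^{-n}$, $b_n=2^{-n^2}$, and $w_n=a_nb_n$. Then
  $w_0=1$ and $w_{n+1}\le w_n/4$, and
  \begin{equation}\label{eq:weights}
    \sum_{i>n}b_i\le2b_{n+1}\le w_n,\qquad
    \sum_{i\ge n}w_i\le\tfrac43w_n.
  \end{equation}
  In particular $\sum_{i\ge0}b_i\le2$ and $\sum_{i\ge1}w_i\le\frac13$.
  Let $L=\sum_{n\ge0}w_n\ge1$.

  \emph{Definition of the seminorm.} Fix $k\in\N$. The objects below
  depend on $k$, although we mostly leave this out of the notation. Let
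  $H=\linspan\{e_1^*,\ldots,e_k^*\}\subset\ell_\infty^*$ and
  $\eta_n=w_{n+1}/(2k)$. Choose integers $m_n\ge(k/\eta_n)^2$. Put
  $D_0=\{0\}$, and for $n\ge1$ let $D_n\subset w_nB_H$ be a finite
  $\eta_n$-net of $w_nB_H$. For $n\ge0$ let $(r_{n,u},r^*_{n,u})_u$ be
  a Rademacher system indexed by
  \[
    [m_n]\times\bigl(D_n\times[m_{n+1}]\bigr)
  \]
  and carried by a finite set $\Omega_{k,n}\subset\N\setminus[k]$. We
  take the sets $\Omega_{k,n}$, $k\ge1$, $n\ge0$, to be pairwise
  disjoint.

  A \emph{$k$-path} is a sequence $\sigma=(\sigma_n)_{n\ge0}$ of the
  form
  \[
    \sigma_n=(j_n,d_n,j_{n+1}),\qquad j_n\in[m_n],\quad d_n\in D_n.
  \]
  Note that the first entry of $\sigma_{n+1}$ is the last entry of
  $\sigma_n$. With such a path we associate
  \[
    y_\sigma=\sum_{n\ge0}a_nr_{n,\sigma_n}\in c_0,\qquad
    f_\sigma=\sum_{n\ge0}\bigl(b_nr^*_{n,\sigma_n}-d_n\bigr)
    \in\ell_\infty^*.
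  \]
  Then $\|y_\sigma\|_\infty=1$ and $\|f_\sigma\|\le\frac73$. Let
  $\sigma$ be a $k$-path and $\tau$ an $l$-path. By biorthogonality and
  the choice of the sets $\Omega_{k,n}$,
  \begin{equation}\label{eq:pairing}
    f_\tau(y_\sigma)=\sum_{\{n:\,\tau_n=\sigma_n\}}w_n
    \quad\text{if $l=k$},\qquad
    |f_\tau(y_\sigma)|\le\tfrac13\quad\text{if $l\ne k$}.
  \end{equation}
  Define
  \[
    p(x)=\frac1L\sup\{|f_\tau(x)|:
    \text{$\tau$ is an $l$-path for some $l\in\N$}\}.
  \]
  Then $p\le3\|\cdot\|_\infty$, and $p(y_\sigma)=1$ for every path
  $\sigma$ by \eqref{eq:pairing}.

  \emph{Choice of a path.} Let $Z\subset\ell_\infty$ be finite
  dimensional. Finitely many coordinates separate the points of $Z$,
  so for $k$ large enough
  \begin{equation}\label{eq:k}
    \|z\|_\infty\le k\max_{i\le k}|z(i)|\qquad(z\in Z).
  \end{equation}
  Fix such a $k$. Then $\dim Z\le k$, and Lemma~\ref{lem:rad} gives, for
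  each $n\ge0$, an index $j_n\in[m_n]$ with
  \begin{equation}\label{eq:quiet}
    \|r^*_{n,u}|_Z\|\le\eta_n
    \qquad\text{whenever the first entry of $u$ is $j_n$.}
  \end{equation}
  With all the $j_n$ fixed, we choose $d_n\in D_n$ recursively so that,
  for $\sigma_n=(j_n,d_n,j_{n+1})$, the partial sums
  $h_n=\sum_{i<n}(b_ir^*_{i,\sigma_i}-d_i)$ satisfy
  \begin{equation}\label{eq:partial}
    \|h_n|_Z\|\le w_n/k.
  \end{equation}
  This holds for $h_0=0$. Suppose it holds for $h_n$. We claim that
  some $d_n\in D_n$ satisfies $\|(h_n-d_n)|_Z\|\le\eta_n$. For $n=0$
  take $d_0=0$. For $n\ge1$, \eqref{eq:k} and \eqref{eq:partial} give
  $|h_n(z)|\le w_n\max_{i\le k}|z(i)|$ on $Z$. By the Hahn--Banach
  theorem in $\ell_\infty^k$, the functional $h_n$ agrees on $Z$ with
  an element of $w_nB_H$, and we take $d_n\in D_n$ within $\eta_n$ of
  this element. Now \eqref{eq:quiet} gives
  $\|h_{n+1}|_Z\|\le2\eta_n=w_{n+1}/k$, which completes the recursion.
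  Letting $n\to\infty$ in \eqref{eq:partial} we get $f_\sigma|_Z=0$.

  \emph{Flatness.} Let $z\in Z$ with $\|z\|_\infty\le\frac14$. We have
  to show that $|f_\tau(y_\sigma+z)|\le L$ for every path $\tau$. For
  $\tau=\sigma$ we have equality. If $\tau$ is an $l$-path with
  $l\ne k$, then
  \[
    |f_\tau(y_\sigma+z)|\le\tfrac13+\tfrac7{12}<L.
  \]
  Finally, let $\tau\ne\sigma$ be a $k$-path, and let $n$ be the least
  index with $\tau_n\ne\sigma_n$. By \eqref{eq:pairing} we have
  $0\le f_\tau(y_\sigma)\le L-w_n$, so it suffices to prove that
  \[
    \|f_\tau|_Z\|\le4w_n.
  \]
  For $n=0$ this follows from $\|f_\tau\|\le\frac73$. For $n\ge1$ we
  have $\tau_{n-1}=\sigma_{n-1}$, so the first entry of $\tau_n$ is
  $j_n$ and \eqref{eq:quiet} applies to $u=\tau_n$. If $d_i'$ denotes
  the middle entry of $\tau_i$, then
  \[
    f_\tau=h_n+b_nr^*_{n,\tau_n}+\sum_{i>n}b_ir^*_{i,\tau_i}
    -\sum_{i\ge n}d_i'.
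  \]
  By \eqref{eq:partial}, \eqref{eq:quiet}, and \eqref{eq:weights},
  \[
    \|f_\tau|_Z\|\le\frac{w_n}{k}+\eta_n+w_n+\frac43w_n
    \le\Bigl(1+\frac18+1+\frac43\Bigr)w_n\le4w_n.\qedhere
  \]
\end{proof}

By Corollary~\ref{cor:glue} this already gives an SQ norm on every
space containing $c_0$. To control the bidual as well, we add some
blocks in which differences of coordinates are combined with averages,
following the idea of \cite[Section~3]{AHT}.

\begin{thm}\label{thm:main}
  Let $X$ be a Banach space containing $c_0$. There is a norm
  $\tn\cdot\tn$ on $X$ with $\frac13\|x\|\le\tn x\tn\le5\|x\|$ and the
  following properties.
  \begin{enumerate}
  \item For every finite dimensional subspace $F$ of $X$ there is
    $v\in X$ such that
    \[
      \tn x+tv\tn=\max(\tn x\tn,|t|)\qquad(x\in F,\ t\in\R).
    \]
    In particular, $(X,\tn\cdot\tn)$ is SQ.
  \item Every dual of even order of $(X,\tn\cdot\tn)$ is ASQ.
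  \end{enumerate}
\end{thm}

\begin{proof}
  By James' distortion theorem $X$ contains almost isometric copies of
  $c_0=c_0(\N,c_0)$. So we can choose $Y$ and $T$ as in \eqref{eq:T}
  with $\kappa=\aleph_0$, $E=c_0$, and $c=\frac45$. Partition $\N$ into
  an infinite set $G$ and finite sets $G_m$, $m\ge4$, with
  $|G_m|=m^2$. Let $p_\alpha$ be the seminorm of
  Proposition~\ref{prop:flat} for $\alpha\in G$, and let
  $p_\alpha=\osc$ otherwise. With $\|\cdot\|_0$ as in \eqref{eq:norm},
  put
  \[
    q_m(x)=\frac4m\max_{\substack{A\subset G_m\\|A|=m}}
    \sum_{\alpha\in A}\|T_\alpha x\|_\infty,\qquad
    \tn x\tn=\max\Bigl\{\|x\|_0,\ \sup_{m\ge4}q_m(x)\Bigr\}.
  \]
  The stated bounds follow from \eqref{eq:equiv} and
  $q_m\le4\|\cdot\|$.

  (i). Let $v$ be given by Lemma~\ref{lem:glue} with $\varepsilon=0$.
  Every $q_m$ vanishes at $v$, so $\tn v\tn=1$ and $\tn x\pm v\tn\le1$
  for all $x\in F$ with $\tn x\tn\le1$. By convexity and homogeneity,
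  $\tn x\pm tv\tn\le M$ for $x\in F$ and $t\in\R$, where
  $M=\max(\tn x\tn,|t|)$. The triangle inequality gives
  $2M\le\tn x+tv\tn+\tn x-tv\tn$, so both terms are equal to $M$.

  (ii). Fix $m\ge4$. Let $K_m$ be the set of all $v\in Y$ such that,
  for some $\alpha\in G_m$ and $1\le a<b\le m^m+1$, we have
  $T_\alpha v=e_a-e_b$ and $T_\beta v=0$ for $\beta\ne\alpha$. This is
  a finite set of $\tn\cdot\tn$-unit vectors. We claim that
  \begin{equation}\label{eq:finite}
    \min_{v\in K_m}\max_{i\le m}\max_{\pm}\tn x_i\pm v\tn\le1+\frac4m
    \qquad\text{if }\tn x_1\tn,\ldots,\tn x_m\tn\le1.
  \end{equation}
  Since $q_m(x_i)\le1$, fewer than $m$ indices $\alpha\in G_m$ satisfy
  $\|T_\alpha x_i\|_\infty>\frac14$. As $|G_m|=m^2$, there is
  $\alpha\in G_m$ such that all the vectors $z_i=T_\alpha x_i$ have norm
  at most $\frac14$. Divide $[-\frac14,\frac14]^m$ into $m^m$ cubes of
  side $\frac1{2m}$. By the pigeonhole principle there are
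  $a<b\le m^m+1$ with $|z_i(a)-z_i(b)|\le\frac1{2m}$ for all $i$. Let
  $v\in K_m$ correspond to $\alpha$, $a$, and $b$. Then, using
  Example~\ref{ex:osc},
  \begin{gather*}
    \tfrac12\|T_\alpha(x_i\pm v)\|_\infty\le\tfrac58,\qquad
    \osc(T_\alpha(x_i\pm v))\le1+\tfrac1{4m},\\
    q_m(x_i\pm v)\le1+\tfrac4m.
  \end{gather*}
  The remaining terms in the norm are the same for $x_i\pm v$ as for
  $x_i$. This proves \eqref{eq:finite}.

  Since $K_m$ is finite, the $m$-tuples in the bidual which satisfy the
  inequality in \eqref{eq:finite} form a weak$^*$ closed set. By
  Goldstine's theorem, \eqref{eq:finite} therefore holds in the bidual,
  with the same set $K_m$. By induction it holds in every dual of even
  order. As $m$ is arbitrary, these spaces are ASQ.
\end{proof}

We obtain in particular an isometric form of \cite[Lemma~2.6]{ALL}.

\begin{cor}
  For a Banach space $X$ the following are equivalent.
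  \begin{enumerate}
  \item $X$ contains $c_0$.
  \item $X$ has an equivalent SQ norm.
  \item $X$ has an equivalent norm in which, for every finite
    dimensional subspace $F$, there is a subspace $V$ isometric to
    $c_0$ with $F+V=F\oplus_\infty V$.
  \item $X$ has an equivalent norm whose bidual is ASQ.
  \end{enumerate}
\end{cor}

\begin{proof}
  If (i) holds, the norm of Theorem~\ref{thm:main} satisfies (ii) and
  (iv). For (iii), obtain $v_n$ by applying Theorem~\ref{thm:main}(i)
  to $F+\linspan\{v_1,\ldots,v_{n-1}\}$, and let $V$ be the closed span
  of $(v_n)$. Conversely, each of the norms in (ii)--(iv) is ASQ (for
  (iv) by local reflexivity, see \cite[Lemma~4.1]{ALL}), and ASQ spaces
  contain $c_0$ by \cite[Lemma~2.6]{ALL}.
\end{proof}

\begin{rem}
  In Theorem~\ref{thm:main}(ii) one cannot replace ASQ by SQ, since a
  dual ball has extreme points and the ball of an SQ space has none.
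  In (i) one cannot allow $F$ to be separable, since $X$ itself may be
  separable.
\end{rem}

\section{Uncountable cardinals}
\label{sec:uncountable}
We now apply Corollary~\ref{cor:glue} with $\kappa$ uncountable. Recall
that $\kappa$ is a \emph{strong limit} if $2^\lambda<\kappa$ for all
$\lambda<\kappa$. The nonstationary ideal on $\omega_1$ is
\emph{$\omega_1$-dense} if there are stationary sets
$(A_\xi)_{\xi<\omega_1}$ such that for every stationary
$A\subset\omega_1$ some $A_\xi\setminus A$ is nonstationary. Woodin
\cite[Chapter~6]{Woo} proved that this is consistent with ZFC, provided
that ZF is consistent with the axiom of determinacy.

\begin{thm}\label{thm:sq-kappa}
  Let $\kappa$ be uncountable and let $X$ be a Banach space containing
  $c_0(\kappa)$. Then $X$ has an equivalent \SQ{\kappa} norm in each of
  the following cases.
  \begin{enumerate}
  \item $\kappa$ is a strong limit.
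  \item $X$ contains $\ell_\infty(\kappa)$.
  \item $\kappa=\omega_1$ and the nonstationary ideal on $\omega_1$ is
    $\omega_1$-dense.
  \end{enumerate}
\end{thm}

Rosenthal \cite{Ros} showed that a dual space containing $c_0(\kappa)$
contains $\ell_\infty(\kappa)$, so (ii) covers all dual spaces. In
(iii) and in Theorem~\ref{thm:asq-kappa} we subtract ultrafilter limits
from coordinates, as in \cite{BLR} and \cite{ACLLR}. The choice of
ultrafilters in (iii) is a lifting argument of a kind familiar in set
theory, cf.\ \cite{KST}.

\begin{proof}
  In each case we exhibit a $0$-flat seminorm. We take $E=c_0(\kappa)$
  in (i) and (iii), and $E=\ell_\infty(\kappa)$ in (ii). Then $X$
  contains $c_0(\kappa,E)$. Below, $Z$ denotes the span of
  $(z_i)_{i<\lambda}\subset\ell_\infty(\kappa)$, where
  $\aleph_0\le\lambda<\kappa$.

  (i). Since $|\R^\lambda|=2^\lambda<\kappa$, there are $a\ne b$ with
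  $z_i(a)=z_i(b)$ for all $i<\lambda$. By Example~\ref{ex:osc}, the
  vector $y=e_a-e_b$ shows that $\osc$ is $0$-flat over $c_0(\kappa)$.

  (ii). Restriction to a dense subset of cardinality $\kappa$
  identifies $C(\{-1,1\}^\kappa)$ isometrically with a unital
  subalgebra of $\ell_\infty(\kappa)$. Extend the Haar integral to a
  norm one functional $\mu$ on $\ell_\infty(\kappa)$. Since $\mu(1)=1$,
  it is positive. The coordinate functions $r_\gamma$, $\gamma<\kappa$,
  of $\{-1,1\}^\kappa$ are orthonormal for the positive semidefinite
  form $(x,y)\mapsto\mu(xy)$. Put
  \[
    p(x)=\sup_{\gamma<\kappa}|\mu(r_\gamma x)|.
  \]
  By Bessel's inequality, for each $i$ only countably many of the
  numbers $\mu(r_\gamma z_i)$ are non-zero. So for some $\gamma$ we have
  $\mu(r_\gamma z)=0$ for all $z\in Z$. Then $p(r_\gamma+z)=1$ for all
  $z\in Z$ with $\|z\|_\infty\le1$.

  (iii). Let $(A_\xi)$ witness $\omega_1$-density. For each finite
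  $s\subset\omega_1$ for which $\bigcap_{\xi\in s}A_\xi$ is
  nonstationary, choose a club $C_s$ disjoint from this intersection.
  Taking a diagonal intersection, we find a club $C$ such that
  $\alpha\in C_s$ whenever $\alpha\in C$, $s\subset\alpha$, and $C_s$
  is defined. For $\alpha\in C$ all finite intersections of the family
  $\{A_\xi:\xi<\alpha,\ \alpha\in A_\xi\}$ are then stationary. Let
  $U_\alpha$ be an ultrafilter containing this family and all clubs.
  For $\alpha\notin C$ let $U_\alpha$ be any ultrafilter containing all
  clubs. All these ultrafilters are free.

  For every $A\subset\omega_1$ the set
  $N=\{\alpha\in A:A\notin U_\alpha\}$ is nonstationary. Otherwise some
  $A_\xi\setminus N$ is nonstationary, and we can pick
  $\alpha\in A_\xi\cap N\cap C$ with $\alpha>\xi$. Then
  $A_\xi\in U_\alpha$ and $A_\xi\setminus A$ is nonstationary, so
  $A\in U_\alpha$, contrary to $\alpha\in N$.

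  Apply this to the countably many sets $A=z_i^{-1}(J)$, where $J$ is
  an open interval with rational endpoints. We find $\alpha$ such that
  $z(\alpha)=\lim_{U_\alpha}z$ for all $z\in Z$. Hence the seminorm
  \[
    p(x)=\sup_{\beta<\omega_1}\bigl|x(\beta)-\lim_{U_\beta}x\bigr|
  \]
  satisfies $p(e_\alpha+z)=1$ for all $z\in Z$ with
  $\|z\|_\infty\le\frac14$.
\end{proof}

If we allow an error, an assumption on cardinal arithmetic can replace
the dense ideal.

\begin{thm}\label{thm:asq-kappa}
  Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. Then every
  Banach space containing $c_0(\kappa)$ has an equivalent \ASQ{\kappa}
  norm.
\end{thm}

\begin{proof}
  Consider all quadruples $(\lambda,D,g,t)$, where $\lambda<\kappa$ is
  an infinite cardinal, $D\subset\kappa$, $|D|\le\lambda$,
  $g\colon D\to\R^\lambda$, and $t\in\R^\lambda$. There are $\kappa$ of
  them. For each one choose, if possible, a free ultrafilter on
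  $\kappa$ which contains $D$ and along which $g$ converges to $t$ in
  the product topology. Let $\mathcal U$ be the set of chosen
  ultrafilters.

  We claim that for every $\kappa$-small $Z\subset\ell_\infty(\kappa)$
  there is $D\subset\kappa$ with $|D|<\kappa$ such that
  \begin{equation}\label{eq:match}
    \text{for each $\alpha\notin D$ some $U\in\mathcal U$ has }
    \lim_Uz=z(\alpha)\text{ for all $z\in Z$.}
  \end{equation}
  Let $(z_i)_{i<\lambda}$ span $Z$, where $\aleph_0\le\lambda<\kappa$,
  and put $h(\alpha)=(z_i(\alpha))_{i<\lambda}$. Fix a base of
  cardinality $\lambda$ for $\R^\lambda$. For each basic open set $V$
  put into $D$ the whole of $h^{-1}(V)$ if this set is finite, and a
  countably infinite subset of it otherwise. Then $|D|\le\lambda$. If
  $\alpha\notin D$, then $D\cap h^{-1}(V)$ is infinite for every
  neighbourhood $V$ of $h(\alpha)$. So an ultrafilter was chosen for
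  $(\lambda,D,h|_D,h(\alpha))$, and \eqref{eq:match} follows.

  List $\mathcal U$ as $(U_\beta)_{\beta<\kappa}$, with each member
  repeated $\kappa$ times, and put
  $g_\beta(x)=x(\beta)-\lim_{U_\beta}x$. Fix $N\in\N$. For
  $A\subset\kappa$ with $|A|=N$ let $f_A=\frac1N\sum_{\beta\in A}g_\beta$,
  and let
  \[
    p(x)=\sup_{|A|=N}|f_A(x)|\le2\|x\|_\infty.
  \]
  By Corollary~\ref{cor:glue} it is enough to show that $p$ is
  $\frac1{2N}$-flat over $c_0(\kappa)$.

  Given $Z$, use \eqref{eq:match} to choose, one after another,
  distinct $\beta_0,\ldots,\beta_N\notin D$ such that
  $\lim_{U_{\beta_n}}z=z(\beta_{n-1})$ for $z\in Z$ and $1\le n\le N$.
  Let $A=\{\beta_1,\ldots,\beta_N\}$ and $y=1_A$. Since the
  ultrafilters are free, $f_{A'}(y)=|A\cap A'|/N$ whenever $|A'|=N$. In
  particular $p(y)=1$. Let $z\in Z$ with $\|z\|_\infty\le\frac14$. The
  sum defining $f_A(z)$ telescopes, so
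  \[
    |f_A(z)|=\frac1N|z(\beta_N)-z(\beta_0)|\le\frac1{2N}.
  \]
  If $|A'|=N$ and $d=|A'\setminus A|$, then
  $|f_{A'}(z)-f_A(z)|\le d/N$, because $|g_\beta(z)|\le\frac12$ for all
  $\beta$. Consequently
  \[
    |f_{A'}(y+z)|\le\Bigl(1-\frac dN\Bigr)+\frac dN+\frac1{2N}
    =1+\frac1{2N}.\qedhere
  \]
\end{proof}

\begin{cor}\label{cor:gch}
  Assume the generalized continuum hypothesis. Then, for every
  $\kappa$, each Banach space containing $c_0(\kappa)$ has an
  equivalent \ASQ{\kappa} norm.
\end{cor}

\begin{proof}
  Limit cardinals are now strong limits, and are covered by
  Theorems~\ref{thm:main} and~\ref{thm:sq-kappa}. Successor cardinals
  satisfy $\kappa^{<\kappa}=\kappa$.
\end{proof}

\section{A counterexample}
\label{sec:counter}
In this section we show that, for $\kappa=\omega_1$, the set-theoretic
hypotheses in Theorems~\ref{thm:sq-kappa}(iii) and~\ref{thm:asq-kappa}
cannot be dropped. We use the following statement.
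\begin{enumerate}[label=(H)]
\item There are functions $u_i\colon\omega_1\to\N$, $i<\omega_2$, such
  that the set $\{\alpha:u_i(\alpha)=u_j(\alpha)\}$ is finite whenever
  $i\ne j$.
\end{enumerate}
Zapletal \cite{Zap} proved that if ZFC is consistent, then so is ZFC
together with (H). See \cite{Miy} for another construction. The space
below is a twisted sum in the spirit of the one of Johnson and
Lindenstrauss \cite{JL}.

\begin{thm}\label{thm:counter}
  Assume \textup{(H)}. There is a Banach space of density $\omega_2$
  which contains $c_0(\omega_1)$ and has no equivalent \ASQ{\omega_1}
  norm.
\end{thm}

\begin{proof}
  \emph{The space.} By the Hewitt--Marczewski--Pondiczery theorem there
  is a dense sequence $(s_m)$ in $\{-1,1\}^{\omega_1}$. For
  $i<\omega_2$, $n\ge2$, and $m\ge1$ put
  \[
    B_{i,n}=\{\alpha<\omega_1:u_i(\alpha)\le n\},\qquad
    z_{i,n,m}=s_m1_{B_{i,n}}\in\ell_\infty(\omega_1).
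  \]
  Let $\pi\colon\ell_\infty(\omega_1)\to
  \ell_\infty(\omega_1)/c_0(\omega_1)$ be the quotient map, and let
  $J\subset\omega_2$ be finite. By (H), for all but finitely many
  $\alpha$ the numbers $u_i(\alpha)$, $i\in J$, are distinct, and then
  $\alpha$ lies in at most $n$ of the sets $B_{i,n}$, $i\in J$. By
  H\"older's inequality,
  \begin{equation}\label{eq:holder}
    \Bigl\|\pi\Bigl(\sum_{i\in J}t_iz_{i,n,m}\Bigr)\Bigr\|
    \le n^{1/n}\|(t_i)\|_{n/(n-1)}\le2\|(t_i)\|_{n/(n-1)}
  \end{equation}
  for all scalars $t_i$. Let
  \[
    W=\Bigl(\bigoplus_{n\ge2,\,m\ge1}\ell_{n/(n-1)}(\omega_2)
    \Bigr)_{\ell_1},
  \]
  with unit vectors $e_{i,n,m}$. As an $\ell_1$-sum of reflexive
  spaces, $W$ is weakly sequentially complete, so it does not contain
  $c_0$. Moreover, each functional on $W$ vanishes at all but countably
  many $e_{i,n,m}$. By \eqref{eq:holder} there is a bounded operator
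  $R\colon W\to\ell_\infty(\omega_1)/c_0(\omega_1)$ with
  $Re_{i,n,m}=\pi z_{i,n,m}$. Define
  \[
    X=\{(z,w)\in\ell_\infty(\omega_1)\oplus_\infty W:\pi z=Rw\}.
  \]
  The map $Q\colon X\to W$, $Q(z,w)=w$, is onto, and its kernel is
  $Y=c_0(\omega_1)\times\{0\}$. Thus $X$ contains $c_0(\omega_1)$ and
  has density $\omega_2$. The vectors
  $x_{i,n,m}=(z_{i,n,m},e_{i,n,m})$ belong to $S_X$.

  \emph{A countable test set.} Let $\tn\cdot\tn$ be an equivalent norm
  on $X$, scaled so that $\tn x\tn\le\|x\|\le K\tn x\tn$. Let
  $(y_\xi)_{\xi<\omega_1}$ be dense in the $\tn\cdot\tn$-unit sphere of
  $Y$, and choose $f_\xi\in X^*$ with $\tn f_\xi\tn=f_\xi(y_\xi)=1$. The
  restriction of $f_\xi$ to $Y$ is given by some
  $a_\xi\in\ell_1(\omega_1)$, and $\|a_\xi\|_1\ge1/K$. A functional
  vanishing on $Y$ factors through $Q$, so there is
  $\varphi_\xi\in W^*$ with
  \[
    f_\xi(z,w)=\langle a_\xi,z\rangle+\varphi_\xi(w)
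    \qquad((z,w)\in X).
  \]
  Since $\omega_1<\omega_2$, we can fix $i<\omega_2$ such that
  $\varphi_\xi(e_{i,n,m})=0$ for all $\xi$, $n$, and $m$. Let
  $A=\{x_{i,n,m}:n\ge2,\ m\ge1\}$, a countable subset of the
  $\tn\cdot\tn$-unit ball. Every finite subset of $\omega_1$ lies in
  some $B_{i,n}$, and on it the $s_m$ realize all choices of signs.
  Hence
  \begin{equation}\label{eq:test}
    \sup_{x\in A}|f_\xi(x)|
    =\sup_{n,m}|\langle a_\xi,z_{i,n,m}\rangle|
    =\|a_\xi\|_1\ge\frac1K\qquad(\xi<\omega_1).
  \end{equation}

  \emph{The contradiction.} Suppose that $\tn\cdot\tn$ is
  \ASQ{\omega_1}. By normalizing and using convexity, we can choose
  recursively $\tn\cdot\tn$-unit vectors $v_k$ such that
  \[
    \tn x\pm v_k\tn\le(1+2^{-k})\max(\tn x\tn,1)
  \]
  whenever $x\in A$ or $x$ is of the form $\sum_{l<k}\pm v_l$. All sums
  $\sum_{l\le k}\pm v_l$ are then bounded by $\prod_l(1+2^{-l})$, so
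  $\sum_kv_k$ is weakly unconditionally Cauchy. As $W$ does not contain
  $c_0$, the Bessaga--Pe{\l}czy\'nski theorem shows that $\sum_kQv_k$
  converges. In particular $Qv_k\to0$, and $\dist(v_k,Y)\to0$ by the
  open mapping theorem. We may therefore choose $\xi_k$ with
  $\delta_k=\tn v_k-y_{\xi_k}\tn\to0$. For every $x\in A$,
  \[
    1+|f_{\xi_k}(x)|\le\max_\pm\tn y_{\xi_k}\pm x\tn
    \le1+2^{-k}+\delta_k.
  \]
  For large $k$ this contradicts \eqref{eq:test}.
\end{proof}

The density $\omega_2$ is the smallest possible, by the result of
\cite{ACLLR} quoted after Question~\ref{q:main}.

\begin{cor}\label{cor:indep}
  Consider the following statements.
  \begin{enumerate}
  \item Every Banach space containing $c_0(\omega_1)$ has an equivalent
    \ASQ{\omega_1} norm.
  \item Every Banach space containing $c_0(\omega_1)$ has an equivalent
    \SQ{\omega_1} norm.
  \end{enumerate}
  If ZFC is consistent, then \textup{(i)} is independent of ZFC and
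  \textup{(ii)} is not provable in ZFC. If ZF is consistent with the
  axiom of determinacy, then \textup{(ii)} is independent of ZFC as
  well.
\end{cor}

\begin{proof}
  Both statements fail under (H), by Theorem~\ref{thm:counter}. The
  continuum hypothesis implies (i), by Theorem~\ref{thm:asq-kappa}.
  Statement (ii) holds in Woodin's model, by
  Theorem~\ref{thm:sq-kappa}(iii).
\end{proof}

Our arguments leave the following undecided.

\begin{quest}
  Does the continuum hypothesis imply statement \textup{(ii)} of
  Corollary~\ref{cor:indep}?
\end{quest}

\end{document}
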